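\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\itB{{\mathcal{B}}}
\newcommand\itF{{\mathcal{F}}}
\newcommand\itH{{\mathcal{H}}}
\newcommand\wmu{\widehat{\mu}}
\newcommand\GS{\Gamma^{\mbox{\footnotesize\sc s}}}
\newcommand\wGS{\widehat{\Gamma}_n^{\mbox{\footnotesize\sc s}}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\convpp}{\buildrel{a.s.}\over\longrightarrow}
\newcommand{\convdist}{\buildrel{D}\over\longrightarrow}
\newcommand\noi{\noindent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The spatial sign covariance operator with estimated location: A short proof through an exact remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spatial sign covariance operator is a robust measure of scatter for functional data, which in practice has to be centered at an estimated location. Boente, Rodriguez and Sued obtained the first order effect of this estimation. In this paper, we give a short proof of their expansion. It rests on one identity: when a vector $x$ is displaced by $h$, the error made in linearizing the projection on its direction has norm exactly $\|h\|/\|x\|$ times that of the change in the projection. The same argument lowers the required inverse moment from order $3/2$ to order $1$, an exponent which cannot be reduced, and removes the need for a rate of convergence of the location estimator.
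\end{abstract}

\section{Introduction}

Samples of curves, images or surfaces are usually modelled as random elements of a Hilbert space, and their main modes of variation are described through a scatter operator. When outliers or heavy tails are a concern, a simple choice is to project the centered observations on the unit sphere before averaging their tensor squares. This gives the spatial sign covariance operator, whose eigenfunctions are the spherical principal components of Locantore \textsl{et al.} (1999) and Gervini (2008).

If the center $\mu$ is known, the estimator is an average of bounded independent terms and its limit theory is immediate. An estimated center is harder to handle, because the spatial sign is discontinuous at the origin. For multivariate data, D\"urre \textsl{et al.} (2014) established asymptotic normality assuming $\esp\|X-\mu\|^{-3/2}<\infty$, a condition also used by D\"urre and Vogel (2016). Under the same condition, Boente \textsl{et al.} (2019) proved, in any separable Hilbert space, that the effect of a root--$n$ consistent center is asymptotically linear. This is their main result, Theorem 3.2; here and below we refer to the arXiv version of their paper. Their proof, the simplest one we know, substitutes an algebraic decomposition into itself and arrives at ten sums. Seven of them are shown to be negligible by means of two instances of the Marcinkiewicz strong law, and the other three produce the limit.

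The aim of this paper is to replace that analysis by a single identity. Each summand of the estimator is a projection on a line, and moving the center turns this line inside a plane. Once the plane is identified with $\mathbb{C}$, the linearization error is seen to be the increment of the projection multiplied by a complex number. The theorem then follows by averaging, with no probabilistic tool other than the ordinary strong law of large numbers.

We proceed as follows. Section \ref{cov} fixes the notation, states the identity and credits the earlier ideas involved. Section \ref{asym} contains the theorem of Boente \textsl{et al.} (2019), together with versions of their results under weaker assumptions, and Section \ref{apli} applies them to symmetric distributions. All proofs are given in the Appendix.

\section{The spatial covariance operator and its linearization}\label{cov}

Let $\itH$ be a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We write $\itF$ for the Hilbert space of Hilbert--Schmidt operators on $\itH$, and $\itB$ for the Banach space of bounded linear maps from $\itH$ to $\itF$, with the operator norm. For $u,v\in\itH$, let $(u\otimes v)w=\langle v,w\rangle u$, so that $\|u\otimes v\|_\itF=\|u\|\,\|v\|$. Put $s(x)=x/\|x\|$ for $x\neq0$, $s(0)=0$ and $P(x)=s(x)\otimes s(x)$. Given independent copies $X_1,X_2,\dots$ of a random element $X$ of $\itH$, the spatial sign covariance operator centered at $t\in\itH$ and its sample version are
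$$
\GS(t)=\esp\,P(X-t)\qquad\mbox{and}\qquad \wGS(t)=\frac1n\sum_{i=1}^nP(X_i-t)\,.
$$
Throughout, $\mu$ is a fixed point of $\itH$, for instance the spatial median of $X$, and $\wmu_n$ is an estimator of $\mu$ which may depend on the sample in any way.

For $x\neq0$, define $D_x\in\itB$ by
\begin{equation}
D_x(h)=\frac{2\,\langle x,h\rangle}{\|x\|^4}\;x\otimes x-\frac{h\otimes x+x\otimes h}{\|x\|^2}\,.
\label{Dx}
\end{equation}
The following lemma gives the size of the error made when $P(x-h)-P(x)$ is replaced by $D_x(h)$. The displacement $h$ need not be small.

\vskip0.1in
\noi\textbf{Lemma \ref{cov}.1.} \textsl{Let $x,h\in\itH$ with $x\neq0$, and denote $r=\|h\|/\|x\|$ and $\Delta=P(x-h)-P(x)$. Then,
$$
\|\Delta-D_x(h)\|_\itF=r\,\|\Delta\|_\itF\qquad\mbox{and}\qquad\|\Delta\|_\itF\le\sqrt2\,\min(1,r)\,.
$$}

\subsection{Some comments on related work}

The inequality in Lemma \ref{cov}.1 is the elementary bound on the sine of the angle between $x$ and $x-h$. The explicit value of $\|\Delta\|_\itF$ appears in the consistency proofs of D\"urre \textsl{et al.} (2014) and Boente \textsl{et al.} (2019). Representing a line in the plane by a unit complex number with twice its angle is a classical device for axial data, see Mardia and Jupp (2000).

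Controlling a whole Taylor remainder by a fractional power of $r$ is also a known idea. It is used for the sign $s$ itself in the theory of the spatial median, see Bai \textsl{et al.} (1990) and M\"ott\"onen \textsl{et al.} (2010). Related bounds for $s$, which treat $r\le1/2$ separately, are given in Lemma A.11 of Feng and Wang (2026). Our contribution is the equality in Lemma \ref{cov}.1, which we have not found in the literature, and the proof it leads to.

\section{Asymptotic results}\label{asym}

We begin with consistency. Theorem 3.1 of Boente \textsl{et al.} (2019) reaches the conclusion below assuming $\esp\|X-\mu\|^{-1}<\infty$, but no moment is needed.

\vskip0.1in
\noi\textbf{Theorem \ref{asym}.1.} \textsl{If $\prob(X=\mu)=0$ and $\wmu_n\convpp\mu$ in $\itH$, then $\wGS(\wmu_n)\convpp\GS(\mu)$ in $\itF$.}

\vskip0.1in
The next statement is Theorem 3.2 of Boente \textsl{et al.} (2019), with their assumptions:
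\begin{enumerate}
\item[\textbf{A.1}] $\sqrt n\,\|\wmu_n-\mu\|=O_\prob(1)$.
\item[\textbf{A.2}] $\esp\|X-\mu\|^{-3/2}<\infty$.
\end{enumerate}

\noi\textbf{Theorem \ref{asym}.2.} \textsl{If \textbf{A.1} and \textbf{A.2} hold, then, in $\itF$,
\begin{equation}
\sqrt n\left(\wGS(\wmu_n)-\wGS(\mu)\right)=\sqrt n\;G_X(\wmu_n-\mu)+o_\prob(1)\,,
\label{main}
\end{equation}
where $G_X=2F_X-2S_X\in\itB$ and, writing $m=\esp\left[(X-\mu)/\|X-\mu\|^2\right]$,
$$
F_X(u)=\esp\left[\frac{\langle X-\mu,u\rangle}{\|X-\mu\|^4}\,(X-\mu)\otimes(X-\mu)\right],\qquad
S_X(u)=\frac{u\otimes m+m\otimes u}{2}\,.
$$}

The proof of Theorem \ref{asym}.2 relies on Lemma \ref{cov}.1 and on no other result of this paper. Changing its last step shows that both assumptions can be relaxed.

\vskip0.1in
\noi\textbf{Theorem \ref{asym}.3.} \textsl{Assume that $\esp\|X-\mu\|^{-1}<\infty$ and that $\wmu_n\to\mu$ almost surely (respectively, in probability). Then,
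$$
\left\|\wGS(\wmu_n)-\wGS(\mu)-G_X(\wmu_n-\mu)\right\|_\itF\le\varepsilon_n\,\|\wmu_n-\mu\|\,,
$$
where $\varepsilon_n\to0$ almost surely (respectively, in probability). In particular, (\ref{main}) holds under \textbf{A.1} and $\esp\|X-\mu\|^{-1}<\infty$.}

\vskip0.1in
\noi\textbf{Remark \ref{asym}.1.} A finite first inverse moment is exactly what is needed for $m$ to exist as a Bochner integral. Moreover, inverse moments of lower order do not ensure a linear expansion of any kind. To see this, take orthonormal $e_1,e_2$, $\mu=0$ and $X=\xi e_1$, with $\xi$ uniform on $(-1,1)$. Then $\esp\|X\|^{-\nu}<\infty$ for all $0<\nu<1$. Both choices $\wmu_n=\pm e_2/\sqrt n$ satisfy \textbf{A.1}, and for both
$$
\sqrt n\left\langle\left(\wGS(\wmu_n)-\wGS(0)\right)e_2,e_2\right\rangle=\frac1{\sqrt n}\sum_{i=1}^n\frac{1}{1+n\xi_i^2}\,.
$$
The right hand side has mean $\arctan\sqrt n$ and variance at most $\esp(1+n\xi^2)^{-1}\to0$, so it converges in probability to $\pi/2$. If (\ref{main}) held with some linear map in place of $G_X$, the two choices would give opposite limits.

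\vskip0.1in
The limiting distribution follows as in Corollary 3.1 of Boente \textsl{et al.} (2019), now without \textbf{A.2}. Let $\Pi_1$ and $\Pi_2$ be the coordinate projections of $\itH\times\itF$.

\vskip0.1in
\noi\textbf{Corollary \ref{asym}.1.} \textsl{Assume that $\esp\|X-\mu\|^{-1}<\infty$ and that $\sqrt n\,\big(\wmu_n-\mu,\;\wGS(\mu)-\GS(\mu)\big)\convdist Z$, where $Z$ is a centered Gaussian element of $\itH\times\itF$ with covariance operator $\Upsilon$. Then, $\sqrt n\,\big(\wGS(\wmu_n)-\GS(\mu)\big)$ converges in distribution to a centered Gaussian element of $\itF$ with covariance operator $(G_X\Pi_1+\Pi_2)\Upsilon(G_X\Pi_1+\Pi_2)^*$. Here, for $K\in\itF$,
$$
G_X^*(K)=2\,\esp\left[\frac{\langle X-\mu,K(X-\mu)\rangle}{\|X-\mu\|^4}\,(X-\mu)\right]-Km-K^*m\,.
$$}

\section{Applications}\label{apli}

For symmetric distributions, which include the elliptical ones, estimating the center has no first order effect. Boente \textsl{et al.} (2019, Remark 3.3) noted this under \textbf{A.2}. By Theorem \ref{asym}.3, the first inverse moment is enough.

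\vskip0.1in
\noi\textbf{Proposition \ref{apli}.1.} \textsl{Assume that $X-\mu$ and $\mu-X$ have the same distribution, that $\esp\|X-\mu\|^{-1}<\infty$ and that \textbf{A.1} holds. Then, $\sqrt n\,\big(\wGS(\wmu_n)-\GS(\mu)\big)$ converges in distribution to a centered Gaussian element of $\itF$ with the same covariance operator as $P(X-\mu)$.}

\vskip0.1in
For instance, let $X=\mu+VY$, where $Y$ is centered Gaussian with a covariance operator of rank at least two, and $V$ is independent of $Y$ with density $(5/4)\,v^{1/4}$ on $(0,1)$. Since $\esp V^{-1}=5$ and $\esp V^{-3/2}=\infty$, the proposition covers this elliptical model although \textbf{A.2} fails.

Boente \textsl{et al.} (2019) go on to study the spherical principal directions and a two--sample test. Those results use \textbf{A.2} only through the Gaussian limit of the operator estimator, so Corollary \ref{asym}.1 and Proposition \ref{apli}.1 may be used as their starting point.

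\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Replacing $X$ by $X-\mu$ and $\wmu_n$ by $\wmu_n-\mu$, we take $\mu=0$. The assumptions of each theorem imply that, almost surely, no $X_i$ equals $0$. We use the strong law of large numbers in the form given by Mourier (1953): if $W_1,W_2,\dots$ are i.i.d.\ elements of a separable Banach space and $\esp\|W_1\|<\infty$, then $n^{-1}\sum_{i=1}^nW_i\convpp\esp W_1$ in norm.

\vskip0.1in
\noi\textsc{Proof of Lemma \ref{cov}.1.} Dividing $x$ and $h$ by $\|x\|$ leaves $r$, $\Delta$ and $D_x(h)$ unchanged, so let $\|x\|=1$. If $h$ is a multiple of $x$, then $D_x(h)=0$, and either $\Delta=0$ or $h=x$ and $\|\Delta\|_\itF=r=1$. The claims hold in both cases.

Otherwise, $\Delta$ and $D_x(h)$ map the plane spanned by $x$ and $h$ into itself and vanish on its orthogonal complement. Identify this plane isometrically with $\mathbb{C}$ so that $x=1$. Then $(u\otimes v)z=\re(v\bar z)\,u=(u\bar vz+uv\bar z)/2$. Hence $P(y)z=\{z+(y/\bar y)\,\bar z\}/2$ for $y\ne0$, while (\ref{Dx}) reads $D_x(h)=\bar h\otimes1-1\otimes h$. It follows that
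$$
\Delta z=\frac{\bar h-h}{1-\bar h}\;\frac{\bar z}{2}\qquad\mbox{and}\qquad D_x(h)z=(\bar h-h)\,\frac{\bar z}{2}\,.
$$
Thus $\{\Delta-D_x(h)\}z=\bar h\,\Delta z$ for every $z$, and $|\bar h|=r$ gives the equality. Evaluating $\Delta$ on the basis $\{1,i\}$, we get $\|\Delta\|_\itF=\sqrt2\,|\im h|/|1-h|$. The inequality follows because $|\im h|$ is the absolute value of the imaginary part of both $1-h$ and $\bar h(1-h)$. \qed

\vskip0.1in
\noi\textsc{Proof of Theorem \ref{asym}.1.} Fix $\delta>0$. Almost surely $\|\wmu_n\|\le\delta$ for all large $n$, so Lemma \ref{cov}.1 and the strong law give
$$
\limsup_{n\to\infty}\left\|\wGS(\wmu_n)-\wGS(0)\right\|_\itF\le\sqrt2\;\esp\min\left(1,\frac{\delta}{\|X\|}\right)\qquad\mbox{a.s.}
$$
Letting $\delta\to0$ along a sequence, the bound tends to $0$ by dominated convergence. Finally, $\wGS(0)\convpp\GS(0)$ by the strong law. \qed

\vskip0.1in
\noi\textsc{Proof of Theorem \ref{asym}.2.} By (\ref{Dx}), $\|D_x\|_\itB\le4/\|x\|$ and the map $x\mapsto D_x$ is continuous on $\itH\setminus\{0\}$, so its values lie in a separable closed subspace of $\itB$. Since $\esp\|X\|^{-1}<\infty$, the strong law applies, and $G_n=n^{-1}\sum_{i=1}^nD_{X_i}\convpp\esp D_X=G_X$ in $\itB$. Averaging Lemma \ref{cov}.1 over $x=X_1,\dots,X_n$, with $h=\wmu_n$, we obtain
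\begin{equation}
\left\|\wGS(\wmu_n)-\wGS(0)-G_X(\wmu_n)\right\|_\itF\le\|\wmu_n\|\left\{\|G_n-G_X\|_\itB+\sqrt2\,M_n(\|\wmu_n\|)\right\},
\label{cota}
\end{equation}
where, using that $\min(1,r)\le r^{1/2}$,
$$
M_n(\delta)=\frac1n\sum_{i=1}^n\frac1{\|X_i\|}\min\left(1,\frac{\delta}{\|X_i\|}\right)\le\delta^{1/2}\;\frac1n\sum_{i=1}^n\|X_i\|^{-3/2}\,.
$$
The last average is $O_\prob(1)$ by \textbf{A.2}, and $\|\wmu_n\|=O_\prob(n^{-1/2})$ by \textbf{A.1}. Hence the expression in braces in (\ref{cota}) is $o_\prob(1)$ and the right hand side is $o_\prob(n^{-1/2})$. \qed

\vskip0.1in
\noi\textsc{Proof of Theorem \ref{asym}.3.} The bound (\ref{cota}) and the convergence of $G_n$ used only $\esp\|X\|^{-1}<\infty$. Taking as $\varepsilon_n$ the expression in braces, it remains to show that $M_n(\|\wmu_n\|)\to0$. Given $\eta>0$, dominated convergence provides $\delta>0$ with $\esp M_1(\delta)<\eta$. Since $M_n$ is nondecreasing,
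$$
\{M_n(\|\wmu_n\|)>\eta\}\subset\{\|\wmu_n\|>\delta\}\cup\{M_n(\delta)>\eta\}\,.
$$
By the strong law, the last event almost surely occurs for only finitely many $n$. Therefore $M_n(\|\wmu_n\|)\to0$ in the same mode as $\wmu_n\to0$. \qed

\vskip0.1in
\noi\textsc{Proof of Corollary \ref{asym}.1.} The joint convergence implies \textbf{A.1}. By Theorem \ref{asym}.3, the continuous mapping theorem and Slutsky's lemma, the limit is $(G_X\Pi_1+\Pi_2)Z$, which has the stated law. The expression for $G_X^*$ follows from $\langle u\otimes v,K\rangle_\itF=\langle u,Kv\rangle$. \qed

\vskip0.1in
\noi\textsc{Proof of Proposition \ref{apli}.1.} Since $D_{-x}=-D_x$, symmetry gives $G_X=\esp D_X=0$. Hence $\sqrt n\,\big(\wGS(\wmu_n)-\wGS(0)\big)=o_\prob(1)$ by Theorem \ref{asym}.3. The result follows from the central limit theorem in the separable Hilbert space $\itF$, applied to the bounded i.i.d.\ elements $P(X_i)$. \qed

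\section*{References}
\small
\begin{description}

\item Bai, Z. D., Chen, X. R., Miao, B. Q. and Rao, C. R. (1990). Asymptotic theory of least distances estimate in multivariate linear models. \textsl{Statistics}, \textbf{21}, 503--519.

\item Boente, G., Rodriguez, D. and Sued, M. (2019). The spatial sign covariance operator: Asymptotic results and applications. \textsl{Journal of Multivariate Analysis}, \textbf{170}, 115--128. arXiv:1804.04210.

\item D\"urre, A. and Vogel, D. (2016). Asymptotics of the two--stage spatial sign correlation. \textsl{Journal of Multivariate Analysis}, \textbf{144}, 54--67. arXiv:1506.02578.

\item D\"urre, A., Vogel, D. and Tyler, D. E. (2014). The spatial sign covariance matrix with unknown location. \textsl{Journal of Multivariate Analysis}, \textbf{130}, 107--117. arXiv:1307.5706.

\item Feng, L. and Wang, H. (2026). High--dimensional two--sample test for elliptical symmetry distribution. arXiv:2605.03265.

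\item Gervini, D. (2008). Robust functional estimation using the median and spherical principal components. \textsl{Biometrika}, \textbf{95}, 587--600.

\item Locantore, N., Marron, J. S., Simpson, D. G., Tripoli, N., Zhang, J. T. and Cohen, K. L. (1999). Robust principal component analysis for functional data. \textsl{Test}, \textbf{8}, 1--73.

\item Mardia, K. V. and Jupp, P. E. (2000). \textsl{Directional Statistics}. Wiley, Chichester.

\item M\"ott\"onen, J., Nordhausen, K. and Oja, H. (2010). Asymptotic theory of the spatial median. \textsl{IMS Collections}, \textbf{7}, 182--193.

\item Mourier, E. (1953). \'El\'ements al\'eatoires dans un espace de Banach. \textsl{Annales de l'Institut Henri Poincar\'e}, \textbf{13}, 161--244.

\end{description}

\end{document}
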